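\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}
\title[Binary carries and equilibrium triangulations]
{Binary carries and perfect equilibrium triangulations of complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57Q15; Secondary: 05E45, 52B70}
\keywords{Complex projective space, equilibrium triangulations, Hopf triangulations, permuted difference cycles}

\begin{abstract}
The main theorem of K\"uhnel and Spreer on perfect equilibrium triangulations
assembles $\CP^k$ from cones over a Hopf triangulation of $S^{2k-1}$, provided
that the solid tori of this sphere are relatively disjoint from their images
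under doubling of the vertex labels. We give an elementary proof of this theorem
that involves no gluing beyond dimension four. Counting carries in binary
additions, we find for every $k\geq 3$ a triangle that violates the disjointness
assumption. Only the cases $k\leq 2$ remain, and these are verified directly.

The same triangle replaces the computer enumeration behind their result that
$\CP^3$ has no perfect equilibrium triangulation. It shows, moreover, that
$\CP^k$ has such a triangulation if and only if $k\leq 2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Small triangulations of complex projective spaces are hard to come by. At least
$(k+1)^2$ vertices are needed for $\CP^k$ \cite{AM}, and examples close to this
bound are available for $k\leq 3$, see \cite{BD}. In higher dimensions the
explicit constructions are far larger \cite{DS}.

One approach is to cut $\CP^k$ into $k+1$ balls, according to which homogeneous
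coordinate has the largest absolute value, and to work outwards from the
$k$-torus common to all of them. Banchoff and K\"uhnel \cite{BK} obtained a
$10$-vertex $\CP^2$ from the $7$-vertex torus in this way. The latter belongs to
a series of $k$-tori with $2^{k+1}-1$ vertices due to K\"uhnel and Lassmann
\cite{KL1,KL2}, whose $3$-dimensional member has recently been shown to be
vertex-minimal \cite{LLN}. K\"uhnel and Spreer \cite{KS} introduced
{\em perfect equilibrium triangulations} as the analogues of the $10$-vertex
$\CP^2$ built on these tori.

\medskip

Their main theorem \cite[Theorem 3.5]{KS} produces such a triangulation from a
{\em Hopf triangulation} of $S^{2k-1}$ satisfying a disjointness assumption.
The proof realises the central torus in the Fubini--Study metric, matches the
surrounding solid tori with subsets of $\CP^k$ one dimension at a time, and then
examines the vertex links. The passage to the higher-dimensional solid tori is
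only indicated there. To carry it out one has to extend homeomorphisms of
$(S^1)^a\times S^{2b-1}$ over $(S^1)^a\times B^{2b}$. They also prove that
$\CP^3$ has no perfect equilibrium triangulation \cite[Theorem 3.8]{KS}, by
inspecting spheres from the computer enumeration \cite{KoLu}, and they ask about
$\CP^4$ \cite[Section 7, Problem 3]{KS}.

\medskip

Here we derive both theorems from one observation: the first homology of each
solid torus restricts the carries that can occur when the differences between
consecutive vertices of a simplex are added in base two. In
Section~\ref{sec:hopf} this leads, for every $k\geq 3$, to an explicit triangle at
which the disjointness assumption fails. In Section~\ref{sec:equil} we deduce the
main theorem (Theorem~\ref{thm:main}). Thus for $k\geq 3$ it holds because its
assumptions are never met, and no high-dimensional gluing is needed. We then
exclude perfect equilibrium triangulations for all $k\geq 3$
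(Theorem~\ref{thm:none}), which includes the case of $\CP^3$ and answers the
question about $\CP^4$. No computer calculation is used.
Section~\ref{sec:problems} lists two remaining questions.

Our starting point is the discussion of a particular $15$-vertex $5$-sphere in
\cite{KS}. It is noticed there that one of its solid tori is the permcycle
{\bf 1~1~1~4~4~4}, and that its triangle $(0\ 5\ 10)$ obstructs the construction.
We show that both features are forced and have analogues for all $k\geq 3$.
The case $k=2$ is due to \cite{BK}.

\section{Hopf triangulations and their solid tori}
\label{sec:hopf}

Let $n=2^{k+1}-1$, and let $\tau(x)=x+1$, $\rho(x)=-x$ and $\sigma(x)=2x$ for
$x\in\Z_n$. We represent $\Z_n$ by $1,\ldots,n$ when speaking of binary digits;
these occupy the positions $0,\ldots,k$. Positions, and the indices attached to
them, are read modulo $k+1$. The {\em gaps} of a simplex with vertices
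$x_1<\cdots<x_m$ in $\Z_n$ are
\[x_2-x_1,\ \ldots,\ x_m-x_{m-1},\ n+x_1-x_m.\]
They add up to $n$. The {\em permcycle} of a list of positive integers with sum
$n$ is the complex generated by all simplices having these gaps in some
order~\cite{KL2}.

The permcycle $T={\bf 1\ 2\ 4\ \cdots\ 2^k}$ is a $k$-torus invariant under
$\tau$, $\rho$ and $\sigma$ \cite{KL1}. It contains every edge on $\Z_n$, since
every gap is a sum of distinct powers of two. The solid torus fillings of $T$
used in \cite{KS} are
\[W_1={\bf 1\ 1\ 1\ 4\ 8\ \cdots\ 2^k}
\qquad\text{and}\qquad W_a=\sigma^{a-1}(W_1),\quad 0\leq a\leq k.\]
Each $W_a$ is invariant under $\tau$ and $\rho$ and contains the triangle
$t_a=(0\ \,2^{a-1}\ \,2^a)$. For the rest of this section let $k\geq 2$.

\medskip
\noindent
{\bf The first homology of the central torus.}

Let $|x|_i\in\{1,\ldots,n\}$ be the residue of $2^{-i}x$ modulo $n$. It arises from
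$x$ by rotating the binary digits until position $i$ becomes position $0$. A
closed edge path $\gamma$ with steps $d_1,\ldots,d_m\in\Z_n\setminus\{0\}$ has
the {\em winding numbers}
\[w_i(\gamma)=\frac{|d_1|_i+\cdots+|d_m|_i}{n}\in\Z,\qquad 0\leq i\leq k.\]
If $\gamma$ runs back and forth along an edge, or in increasing order around a
triangle of $T$, then each binary digit occurs in exactly one step, so all $w_i$
equal $1$. Hence $w=(w_0,\ldots,w_k)$ induces a homomorphism
\[H_1(T)\longrightarrow \Lambda=\Z^{k+1}/\,\Z(1,\ldots,1).\]
Let $e_0,\ldots,e_k\in\Lambda$ be the images of the unit vectors. The number
$w_i(\partial t_a)=(2|2^{a-1}|_i+n-|2^a|_i)/n$ is $2$ for $i=a$ and $1$ otherwise,
so $\partial t_a\mapsto e_a$. The homomorphism is therefore onto. Both groups
are free of rank $k$, so it is an isomorphism, and we identify $H_1(T)$ with
$\Lambda$. As $\sigma(t_a)=t_{a+1}$, we have $\sigma(e_a)=e_{a+1}$.

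\medskip
\noindent
{\bf Carries in the solid tori.}

A {\em Hopf triangulation} \cite{KS} is a combinatorial triangulation $S$ of
$S^{2k-1}\subset\mathbb{C}^k$ in which the sets
$A_i=\{z : |z_i|\geq|z_j| \text{ for all } j\}$, $1\leq i\leq k$, are
subcomplexes. We index its {\em solid tori} by the directions that are filled
in: for $J\subsetneq\{1,\ldots,k\}$ let $S_J=\bigcap_{i\notin J}A_i$. Then
\[S_J\cong (S^1)^{k-|J|}\times B^{2|J|},\qquad \dim S_J=k+|J|,\qquad
\partial S_J=\bigcup_{a\in J}S_{J\setminus\{a\}},\]
and $S_\emptyset$ is the central torus.

\begin{defi}[Standard Hopf triangulation]
A Hopf triangulation $S$ is {\em standard} if its vertex set is $\Z_n$, its
central torus is $T$, and $e_a$ is null-homologous in $S_{\{a\}}$ for
$1\leq a\leq k$.
\end{defi}

The last condition holds if $S_{\{a\}}=W_a$, because $t_a\in W_a$. No symmetry
of $S$ is required.

\begin{lem}
\label{lem:carry}
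Let $S$ be standard, let $d_1,\ldots,d_m$ be the gaps of a simplex of $S_J$, and
let $i\in\{1,\ldots,k\}\setminus J$. Then the binary addition $d_1+\cdots+d_m=n$
has no carry into position $i$, that is,
\begin{equation}
\label{eq:carry}
(d_1\bmod 2^i)+\cdots+(d_m\bmod 2^i)=2^i-1.
\end{equation}
\end{lem}

\begin{proof}
We may assume $m\geq 2$. Since $T$ contains all edges of $S_J$, the map
$H_1(T)\to H_1(S_J)\cong\Z^{k-|J|}$ is onto. It factors through
$\Lambda/\langle e_a : a\in J\rangle\cong\Z^{k-|J|}$, so its kernel is exactly
$\langle e_a : a\in J\rangle$. The closed path with steps $d_1,\ldots,d_m$ runs
inside a simplex and thus lies in this kernel. As $0,i\notin J$, it has
$w_i=w_0=1$. Summing the identity $2^i|d|_i=d+n\,(d\bmod 2^i)$ over the gaps
gives~\eqref{eq:carry}.
\end{proof}

\begin{lem}
\label{lem:forced}
Let $S$ be standard, and suppose that $J$ contains no two consecutive integers.
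Then $S_J$ is the permcycle obtained from ${\bf 1\ 2\ 4\ \cdots\ 2^k}$ by
replacing $2^a$ with two copies of $2^{a-1}$ for each $a\in J$.
\end{lem}

\begin{proof}
Divide the binary positions into blocks, namely the pairs $\{a-1,a\}$, $a\in J$,
and $k+1-2|J|$ singletons. By Lemma~\ref{lem:carry} the gaps of a facet of $S_J$
add up block by block, to $3$ in a pair and to $1$ in a singleton. So a pair is
non-zero in at most three gaps and a singleton in one, which allows at most
$k+1+|J|$ gaps. A facet has exactly this many. Hence each gap is non-zero in
just one block, each pair splits as $1+1+1$, and the gaps are the stated powers
of two.

Now delete from a facet a vertex between two unequal gaps $2^p,2^q$. The resulting
face has the gap $2^p+2^q$. By the first paragraph, applied to the sets
$J\setminus\{a\}$, it is not a facet of $\partial S_J$. It therefore lies in a
second facet of $S_J$, which can only split this gap as $2^q,2^p$. Repeating
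such exchanges, we can arrange the gaps in any order while keeping any one
vertex $x$. Putting a gap $1$ first gives a facet through $x+1$, and so on.
Thus all facets of the permcycle occur.
\end{proof}

\medskip
\noindent
{\bf An unavoidable triangle.}

\begin{pro}
\label{prop:triangle}
Let $k\geq 3$, and let
\[J=\{1,3,5,\ldots,k\}\ \text{ for odd } k,\qquad
J=\{1\}\cup\{2,4,6,\ldots,k\}\ \text{ for even } k.\]
If $S$ and $S'$ are standard Hopf triangulations of $S^{2k-1}$, possibly equal,
then $S_J\cap\sigma(S'_J)$ contains a triangle $\Delta$ that does not lie in
$\partial S_J$.
\end{pro}

\begin{proof}
Since $k\geq 3$, the set $J$ is a proper subset of $\{1,\ldots,k\}$.

For odd $k$ put $b=1+4+\cdots+2^{k-1}=n/3$. By Lemma~\ref{lem:forced} the triangle
$\Delta=(0\ \,b\ \,2b)$ lies in $S_J$ and in $S'_J$, and $\sigma(\Delta)=\Delta$.

For even $k$ let $\beta$ be the sequence $8,32,\ldots,2^{k-1}$ and $b$ its sum,
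so that $n=3b+7$. By Lemma~\ref{lem:forced}, $S_{J\setminus\{2\}}$ has a facet
whose gaps, in cyclic order, are
\[\beta,\ 1,\ \beta,\ 1,\ 1,\ \beta,\ 4.\]
It lies in a facet of $S_J$, whose extra vertex splits one of the gaps. A gap
$1$ cannot be split. Neither can a gap $2^i$ in $\beta$: here $i\notin J$, and the
left side of \eqref{eq:carry} would grow by $2^i$. So the gap $4$ is split, say
into $u,u'$. We group the gaps cyclically as
\begin{align*}
&(u',\beta),\ (1,\beta,1,1),\ (\beta,u) &&\text{if } \{u,u'\}=\{1,3\},\\
&(u',\beta,1),\ (\beta,1),\ (1,\beta,u) &&\text{if } u=u'=2.
\end{align*}
Either way $S_J$ contains a triangle $\Delta$ with gaps $b+1$, $b+3$, $b+3$.
On the other hand, $b+2=2+8+\cdots+2^{k-1}$, so by Lemma~\ref{lem:forced} the
complex $S'_{J\setminus\{1\}}\subset S'_J$ contains all translates of the
triangle $\{0,\,b+2,\,2b+4\}$. Their images under $\sigma$ are all translates of
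$\{0,\,b+1,\,2b+4\}$, and $\Delta$ is one of these.

In both cases, for each $a\in J$ at least two gaps of $\Delta$ have the digit
$1$ in position $a-1$. This causes a carry into position $a$, so
$\Delta\notin S_{J\setminus\{a\}}$ by Lemma~\ref{lem:carry}. Hence
$\Delta\notin\partial S_J$.
\end{proof}

\section{Perfect equilibrium triangulations of $\CP^k$}
\label{sec:equil}

The {\em zones} of $\CP^k$ are the $2k$-balls
\[B_i=\{[z_0,\ldots,z_k] : |z_i|\geq|z_j| \text{ for all } j\},\qquad 0\leq i\leq k.\]
Their common intersection is the central torus, and the sets $B_i\cap B_j$,
$j\neq i$, form the Hopf decomposition of $\partial B_i$. Let $\mu_a$ be the
homology class, in the central torus, of the circle obtained by rotating $z_a$.
The sum of the $\mu_a$ is zero, and any $k$ of them form a basis. For
$J\subsetneq\{0,\ldots,k\}$, the classes that vanish in $\bigcap_{i\notin J}B_i$
are those in $\langle\mu_a : a\in J\rangle$.

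\begin{defi}[Perfect equilibrium triangulation \cite{KS}]
An {\em equilibrium triangulation} is a combinatorial triangulation of $\CP^k$ in
which the zones are subcomplexes. It is {\em perfect} if its central torus is
$T$, its only other vertices are the centres $p_i$ of the zones $B_i$, and $\tau$,
$\rho$, $\sigma$ become automorphisms on setting $\tau(p_i)=\rho(p_i)=p_i$ and
$\sigma(p_i)=p_{i+1}$.
\end{defi}

\begin{thm}[Main theorem of \cite{KS}]
\label{thm:main}
Let $S$ be a Hopf triangulation of $S^{2k-1}$ with $2^{k+1}-1$ vertices and central
torus $T$, whose solid tori of dimension $k+1$ are $k$ of the fillings $W_a$.
Suppose that, in each dimension, the solid tori of $S$ and their images under
$\sigma$ are relatively disjoint: distinct ones meet only in their boundaries.

Then the union $C$ of the $k+1$ balls $\sigma^i(p_0*S)=p_i*\sigma^i(S)$ is a
perfect equilibrium triangulation of $\CP^k$ with $2^{k+1}+k$ vertices, and the
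intersection of all these balls is $T$.
\end{thm}

\begin{proof}
For $k=1$ we have $S=T$, and $C$ is the double cone over a $3$-cycle, which has
all the stated properties. For $k\geq 2$ we may apply a power of $\sigma$ and
number the $A_i$ so that $S_{\{a\}}=W_a$ for $1\leq a\leq k$. Then $S$ is standard.

Let $k=2$. The sphere $S$ consists of the solid tori $W_1$ and $W_2$, which meet
in their common boundary $T$. Applying $\sigma$, we see that any two of
$W_0,W_1,W_2$ meet in $T$ and form a $3$-sphere, and $C$ is the union of the cones
over these three spheres. We argue as for the genus one trisection of $\CP^2$,
cf.\ \cite{BK,GK}. Every isomorphism between the first homology groups of two
$2$-tori is induced by a PL homeomorphism, so we can map $T$ onto the central
torus of $\CP^2$ with $e_a\mapsto\mu_a$. This takes the meridian of $W_a$ to the
meridian of $\bigcap_{i\neq a}B_i$. The map therefore extends over the three solid
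tori and then, by coning, to a PL homeomorphism $C\to\CP^2$ taking the three balls
to the zones. Finally, $\tau$ and $\rho$ preserve each ball, and $\sigma$ permutes
them. So $C$ is perfect, with $7+3$ vertices.

Let $k\geq 3$, and take $J$ as in Proposition~\ref{prop:triangle}. With $S'=S$
the proposition shows that $\sigma(S_J)$ meets the interior of $S_J$. These two
solid tori are distinct. Indeed, $k\in J$ gives $t_0\in W_0\subset\sigma(S_J)$,
whereas $t_0\notin S_J$ by Lemma~\ref{lem:carry}, since its gaps $1$, $2^k-1$,
$2^k-1$ cause a carry into each of the positions $1,\ldots,k$. Thus no $S$
satisfies the assumptions, and the proof is complete.
\end{proof}

\medskip
\noindent
{\bf Non-existence for $k\geq 3$.}

The definition of a perfect equilibrium triangulation does not prescribe the
fillings $W_a$. To exclude all such triangulations we need one more lemma, which
says that on the level of homology there is no other choice.

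Let $k\geq 3$, and let $C$ be an equilibrium triangulation with central torus $T$
in which every vertex on the boundary of a zone belongs to $T$. Write $C_J$ for
the subcomplex $\bigcap_{i\notin J}B_i$. It is a manifold of dimension $k+|J|$, and
for $|J|\leq k-1$ its vertex set is $\Z_n$.

\begin{lem}
\label{lem:meridians}
The zones of $C$ can be numbered so that $\mu_a=\pm e_a$ for all $a$.
\end{lem}

\begin{proof}
Put $f_0=0$ and $f_p=e_1+\cdots+e_p$. We regard $0,\ldots,k$ as the corners of a
convex polygon and assign the class $\pm(f_q-f_p)$ to the chord $pq$. The sides of
the polygon receive the classes $\pm e_a$. Since the $f_p$ are affinely
independent, a set of chords has independent classes precisely when it contains no
cycle. To compute classes, note that $w_i(\gamma)$ is the number of {\em descents}
of $\gamma$, that is, of steps from $x$ to $y$ with $|x|_i>|y|_i$.

Consider the facet $F=\{1,2,4,\ldots,2^k\}$ of $T$. A vertex $v\notin F$ has at
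least two digits $1$. If $p<q$ are the positions of two of them, then $|v|_i$
exceeds both $|2^p|_i$ and $|2^q|_i$, while $|2^p|_i>|2^q|_i$ holds exactly for
$p<i\leq q$. So the boundary of the triangle $(v\ \,2^p\ \,2^q)$ has class
$f_q-f_p$. Consequently,
\begin{equation}
\label{eq:chord}
F\cup\{v\}\in C_J\quad\Longrightarrow\quad f_q-f_p\in\langle\mu_a : a\in J\rangle.
\end{equation}

Each $C_{\{a\}}$ has a facet $F\cup\{v_a\}$. By \eqref{eq:chord}, $v_a$ has only
two digits $1$, say $v_a=2^p+2^q$, and $\mu_a=\pm(f_q-f_p)$. We obtain $k+1$
chords that are dependent, although any $k$ of them are independent. They thus form
a cycle through all corners. If this cycle is the boundary of the polygon, we are done.

Otherwise it contains a diagonal, and the rest of the cycle has to cross that
diagonal. So there are $v_a=2^p+2^q$ and $v_c=2^r+2^s$ with $p<r<q<s$. The
simplex $F\cup\{v_a\}$ lies in a facet $F\cup\{v_a,v\}$ of $C_{\{a,c\}}$, and
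$v\in\Z_n$ because $k\geq 3$. The only chords with class in
$\langle\mu_a,\mu_c\rangle$ are $pq$ and $rs$, so \eqref{eq:chord} forces $v=v_c$.
Hence $C_{\{a,c\}}$ contains the triangle $(2^p\ \,v_a\ \,v_c)$. Its boundary has
two descents if $|2^q|_i$ is the largest of $|2^p|_i,|2^r|_i,|2^q|_i,|2^s|_i$, that
is, if $q<i\leq s$. In the other three cases it has one descent. Its class is
therefore $f_s-f_q\notin\langle\mu_a,\mu_c\rangle$, a contradiction.
\end{proof}

\begin{thm}
\label{thm:none}
For $k\geq 3$, every equilibrium triangulation of $\CP^k$ with central torus $T$
has a vertex outside $T$ on the boundary of some zone. In particular, $\CP^k$ has a
perfect equilibrium triangulation if and only if $k\leq 2$.
\end{thm}

\begin{proof}
Suppose that $C$ has no such vertex, and number its zones as in
Lemma~\ref{lem:meridians}. Then $S=\partial B_0$ is a standard Hopf triangulation
with $S_J=C_J$. So is $S'=\sigma^{-1}(\partial B_1)$, with
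$S'_J=\sigma^{-1}(C_{J+1})$; here $\sigma$ merely relabels the vertices and need
not be an automorphism of $C$. Take $J$ as in Proposition~\ref{prop:triangle}.
Since $1\in J$, we have
\[S_J\cap\sigma(S'_J)\ \subset\ C_J\cap B_1\ =\ C_{J\setminus\{1\}}\ \subset\ \partial S_J,\]
contradicting that proposition. For $k\leq 2$, the double cone over a $3$-cycle and
the $10$-vertex triangulation of \cite{BK} are perfect.
\end{proof}

\begin{exa}[The case of $\CP^3$]
If $k=3$ and $\sigma$ permutes the zones cyclically, as in
\cite[Theorem 3.8]{KS}, then Lemmas~\ref{lem:carry} and~\ref{lem:forced} suffice.
Since $C_{\{a\}}$ has the same edges as $T$ but smaller first homology, it contains
a triangle whose boundary is non-zero in $H_1(T)$. The winding numbers of a
triangle are $1$ or $2$, so $\pm\mu_a$ is one of
\[e_0,\quad e_1,\quad e_2,\quad e_3,\quad e_0+e_1,\quad e_1+e_2,\quad e_0+e_2.\]
The last three are fixed by $\sigma^2$ up to sign, whereas $\mu_a$ is not. Hence we
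may assume $\mu_a=\pm e_a$ for all $a$. By Lemma~\ref{lem:forced}, $\partial B_0$
contains the permcycle {\bf 1~1~1~4~4~4}, and with it the triangle $(0\ 5\ 10)$.
Being fixed by $\sigma$, this triangle lies in all four zones and thus in $T$. But
$1,2,4,8$ cannot be grouped into $5,5,5$.
\end{exa}

\section{Open problems}
\label{sec:problems}

By Theorem~\ref{thm:none}, for $k\geq 3$ one must either add vertices to the
boundaries of the zones or change the central torus. Each option raises a question.

\begin{enumerate}
\item How many vertices does an equilibrium triangulation of $\CP^3$ with central
torus $T$ require?

\smallskip
\noindent An example with $84$ vertices is described in \cite{KS}.

\smallskip
\item For $k\geq 3$, is there an equilibrium triangulation of $\CP^k$ in which all
vertices except $p_0,\ldots,p_k$ lie in the central torus, if that torus may be
triangulated arbitrarily?

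\smallskip
\noindent Our argument depends on the binary structure of $T$ and on the fact that
$T$ contains every edge on its vertex set.
\end{enumerate}

\end{document}
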